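# Small giant components in preferential attachment networks have an analytic prefactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider bond percolation on a preferential attachment network with power law exponent above three. Eckhoff, Mörters and Ortgiese found the leading order of $\log\theta(p)$, where $\theta(p)$ is the relative size of the giant component and $p$ decreases to the threshold $p_c$. We find the asymptotics of $\theta(p)$ itself. Up to an exponentially small relative error it equals $G(p)e^{-\pi/(2\omega(p))}$, where $\omega$ solves an explicit equation and $G$ is positive and analytic at $p_c$. In particular, $\theta(p)\sim C\exp(-c/\sqrt{p-p_c})$. The result covers all concave attachment rules in this regime. It also covers the classical model with fixed outdegree, for which the order of the transition had been left open. The proof matches a travelling front with a boundary layer.

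## 1 Introduction and main results

### 1.1 Introduction

When the edges of a sparse random graph are retained with probability $p$, the proportion $\theta(p)$ of vertices in the giant component usually vanishes at a threshold $p_c$. For Erdős–Rényi graphs and configuration models it does so like a power of $p-p_c$, see [6].

Growing networks behave differently. Dorogovtsev, Mendes and Samukhin [10] predicted an essential singularity at the threshold. Bollobás, Janson and Riordan [4] and Riordan [15] confirmed this on the logarithmic scale for uniform attachment. For the preferential attachment networks of Dereich and Mörters [7], Eckhoff, Mörters and Ortgiese [11] proved that

$$\theta(p)=\exp\Big(-\frac{c+o(1)}{\sqrt{p-p_c}}\Big)\qquad\text{as }p\downarrow p_c. \tag{1.1}$$

This determines $\theta$ only up to a factor $\theta^{o(1)}$, and we know of no finer result for these networks. Jorritsma, Maillard and Mörters [14] record an estimate of the same precision for a model with independent edges, and conjecture that the missing factor is a constant. For preferential attachment with fixed outdegree, Hazra, van der Hofstad and Ray [13] computed $p_c$ but left the order of the transition open.

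More is known for some related branching systems with absorption. The analogue of (1.1) for branching random walks is due to Gantert, Hu and Shi [12]. Bérard and Gouéré [2] reduced the error to a polynomial factor for binary branching with bounded steps. Berestycki, Berestycki and Schweinsberg [3] obtained exact asymptotics for branching Brownian motion. The last two results do not apply to the local limits of networks, where steps are unbounded and a particle has infinitely many, generally dependent, children.

In this paper we show that the missing factor converges to a constant in all three network models. We also obtain the full expansion of $\log\theta(p)$ in powers of $\sqrt{p-p_c}$, and show that it converges and is exact up to an exponentially small error.

The proof of (1.1) uses small deviation estimates for random walks. We work instead with the fixed point equation for the survival probability. The picture of a front joined to the barrier by half a sine wave comes from the heuristics of Derrida and Simon [8], and comparison with sub- and supersolutions was used in [2]. Our additional precision comes from solving the problems at the barrier and at the front exactly, as analytic functions of $p$. For this we split each solution into an explicit tail and a localised remainder, a device familiar from the theory of pulled fronts, see for example [1].

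### 1.2 Statement of results

We consider three growing networks.

- **(A) Concave attachment rules** [7, 11]. An *attachment rule* is a concave function $f\colon\mathbb N_0\to(0,\infty)$ with $f(0)\le1$ and increments less than one. Vertex $n+1$ connects independently to each earlier vertex with probability $f(\text{indegree})/n$. We assume $\gamma:=\lim f(k)/k<\frac12$.
- **(B) Fixed outdegree.** Each new vertex attaches $m\ge2$ edges successively, with probabilities proportional to degree plus $\delta$, where $\delta>0$. Precisely, we take any of the models (a), (b), (d) of [13]. Put $\gamma=m/(2m+\delta)$ and $f(k)=\gamma(k+m+\delta)$.
- **(C) Independent edges** [14]. Vertices $i<j$ are joined independently with probability $\beta i^{-\gamma}j^{\gamma-1}$, where $0\le\gamma<\frac12$ and $0<\beta\le1$.

Retain each edge independently with probability $p$. Let $\theta(p)$ be the limit in probability of the proportion of vertices in the largest component. In (A) we also write $\theta(p,f)$.

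To each model we attach a point process $\Pi=\{T_1<T_2<\dots\}$ on $(0,\infty)$. In (A) and (B) it consists of the jump times of the birth process that starts at zero and moves from $k$ to $k+1$ at rate $f(k)$. In (C) it is a Poisson process with intensity $\beta e^{\gamma s}ds$. Let $q=(m-1)/m$ in (B), and $q=1$ otherwise. For complex $z$ near $\frac12$ define

$$\mathtt a(z)=\mathbb E\sum_k e^{-zT_k},\qquad \mathtt b(z)=\mathbb E\sum_{j\ne k}e^{-(1-z)T_j-zT_k},$$

$$\rho(z)=\tfrac12\Big(\mathtt a(z)+\mathtt a(1-z)+\sqrt{(\mathtt a(z)-\mathtt a(1-z))^2+4q\,\mathtt b(z)}\Big).$$

Put $p_c=1/\rho(\frac12)$. We shall see that $\rho(z)=\rho(1-z)$ and $\rho''(\frac12)>0$. Hence, for $p$ slightly above $p_c$, there is a unique small $\omega=\omega(p)>0$ with

$$p\,\rho(\tfrac12+i\omega)=1. \tag{1.2}$$

**Theorem 1.1.** *In each of the models (A), (B), (C) we have $\theta(p)>0$ if and only if $p>p_c$. Suppose that $p_c<1$. Then there are $\kappa>0$ and a positive real analytic function $G$ on a neighbourhood of $p_c$ such that, as $p\downarrow p_c$,*

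$$\theta(p)=G(p)\exp\Big(-\frac{\pi}{2\omega(p)}\Big)\Big(1+O\big(e^{-\kappa/\omega(p)}\big)\Big). \tag{1.3}$$

*In particular,*

$$\theta(p)\sim G(p_c)\exp\Big(-\frac{c}{\sqrt{p-p_c}}\Big),\qquad c=\frac{\pi p_c}{2}\sqrt{\frac{\rho''(1/2)}2}. \tag{1.4}$$

The function $\omega^2$ is analytic and has a simple zero at $p_c$. So (1.3) says that $\sqrt{p-p_c}\,\log\theta(p)$ is a convergent power series in $\sqrt{p-p_c}$, up to an exponentially small error. Theorem 1.1 of [11] gives the constant term of this series in model (A). A formula for $G$ is given in (4.2).

The threshold is also explicit: $1/p_c=\mathtt a(\frac12)+\sqrt{q\,\mathtt b(\frac12)}$, where in (A) and (B)

$$\mathtt a(\tfrac12)=\sum_{k\ge1}\prod_{i=0}^{k-1}\frac{f(i)}{f(i)+\frac12},\qquad \mathtt b(\tfrac12)=2\sum_{1\le j<k}\ \prod_{i=0}^{j-1}\frac{f(i)}{f(i)+1}\prod_{i=j}^{k-1}\frac{f(i)}{f(i)+\frac12}.$$

For nonlinear $f$ it is described in [7, 11] through the spectral radius of an operator. In (B) we recover the value found in [13].

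One can also approach criticality by changing the attachment rule. The next result sharpens [11, Theorem 1.2] and does not require monotone convergence.

**Theorem 1.2.** *In model (A), let attachment rules $f_n$ converge pointwise to an attachment rule $f$ with $\gamma<\frac12$. Suppose that $\theta(1,f_n)>0$ for all $n$ and $\theta(1,f)=0$. Then there is $C(f)\in(0,\infty)$, depending only on $f$, such that*

$$\theta(1,f_n)\sim C(f)\exp\Big(-\frac{\pi}{2\omega_n}\Big),$$

*where $\omega_n$ solves (1.2) for the rule $f_n$ and $p=1$.*

**Corollary 1.3 (Linear case).** *With constants $C\in(0,\infty)$, the following hold.*

*(i) In (A), let $f(k)=\gamma k+\beta$ and $\beta_c(\gamma)=(\frac12-\gamma)^2/(1-\gamma)$. Fix $\gamma_0\in[0,\frac12)$. As $(\gamma,\beta)\to(\gamma_0,\beta_c(\gamma_0))$ with $\beta>\beta_c(\gamma)$,*

$$\theta(1,f)\sim C(\gamma_0)\exp\Big(-\frac{\pi}{2\sqrt{(1-\gamma)(\beta-\beta_c(\gamma))}}\Big).$$

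*(ii) In (B), let $Q=\sqrt{m(m-1)(m+\delta)(m+\delta+1)}$. As $p\downarrow p_c=\delta/(2m(m+\delta)+2Q)$,*

$$\theta(p)\sim C(m,\delta)\exp\Big(-\frac{\pi(2m+\delta)}{2\sqrt{\delta Q\,(p-p_c)}}\Big).$$

*(iii) In (C), as $\beta\downarrow\beta_c=\frac14-\frac\gamma2$,*

$$\theta(1)\sim C(\gamma)\exp\Big(-\frac{\pi}{2\sqrt{4\beta_c(\beta-\beta_c)}}\Big).$$

**Remark 1.4.** Part (iii) is the formula of [14, Conjecture 2.6] when the number of vertices is sent to infinity first. The conjecture also lets $\beta$ depend on the number of vertices, down to the edge of the critical window. We do not treat that joint limit.

Section 2 derives the fixed point equation and collects tools. Section 3 constructs the solutions at the barrier and at the front. Section 4 joins them and proves Theorem 1.1. Theorem 1.2 and Corollary 1.3 are proved in Sections 5 and 6. The appendix proves a lemma on convolution equations.

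Unless stated otherwise, functions are Borel maps $\mathbb R\to\mathbb C^2$, and inequalities and minima are componentwise. We write

$$\chi=\mathbf 1_{(0,\infty)},\qquad \bar\chi=1-\chi,\qquad w_\alpha(x)=\min\{1,e^{\alpha x}\}.$$

In the proofs, the positive constants $c,C$ may change from line to line.

## 2 Proofs: General preparations

### 2.1 The approximating branching process

Let $\mu=\mathtt a(1)$. Let $D$ be independent of $\Pi$, Poisson with mean $\mu$ in (A) and (C), and equal to $m=\mu$ in (B). We use three laws for a triple $(t,\Pi,D)$.

- Under $\mathbb P_0$ we have $t=0$, and $(\Pi,D)$ has its original law.
- $\mathbb P_1$ equals $\mathbb P_0$, except that $D=m-1$ in (B). Thus $\mathbb E_1D=q\mu$.
- Under $\mathbb P_2$, the variable $D$ has its original law and is independent of $(t,\Pi)$, and $\mathbb E_2H(t,\Pi)=\mu^{-1}\mathbb E\sum_ke^{-T_k}H(T_k,\Pi)$.

Define a branching random walk as follows. A particle of type $i$ at position $x$ samples $(t,\Pi,D)$ from $\mathbb P_i$ and sets $a=x+t$. It has $D$ children of type 2 at $a$, and one child of type 1 at $a-s$ for every $s\in\Pi\setminus\{t\}$. The root has type 0 and a standard exponential position.

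**Theorem 2.1** ([7, 13, 5]). *Delete all particles in $(-\infty,0]$, and every other non-root particle independently with probability $1-p$, together with their descendants. The survival probability of the remaining process is $\theta(p)$.*

This restates known results, with the *edges* of the local limit as particles. Give vertex $j$ of a network of size $n$ the age $\log(n/j)$. The position of an edge is the age of its younger endpoint, and $a$ is the age of its endpoint further from the root. The type is 1 if that endpoint is the younger one, and 2 otherwise. The three cases are as follows.

- For (A), see [7], in the form stated in [11, Theorem 2.1]. There the older neighbours of a vertex form a Poisson process, whose intensity is $e^{-t}$ times that of $\Pi$. A neighbour at distance $t$ uses the Palm version of $\Pi$ at $t$, with the point $t$ removed. This is the law $\mathbb P_2$.
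- For (B), [13, Theorem 1.1 and Section 2] identifies $\theta(p)$ as the percolation probability of the Pólya point tree. The linear birth process $\Pi$ is a Cox process with intensity $\Gamma\gamma e^{\gamma s}ds$, where $\Gamma$ has the Gamma$(m+\delta)$ law. Under $\mathbb P_2$, therefore, $t$ is exponential with rate $1-\gamma$, and $\Pi\setminus\{t\}$ is an independent Cox process with Gamma$(m+\delta+1)$ mixing. These are the rules of that tree.
- For (C), apply [5, Theorem 3.1] to the kernel $p\beta(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$. In logarithmic coordinates its Poisson branching process is the one above, by the Mecke formula.

For $u=(u_1,u_2)$ and a child $\xi$ of type $j$ at $y$, write $u(\xi)=u_j(y)$. With products and sums over the children of a particle at $x$, set

$$\Phi_i(u)(x)=1-\mathbb E_i\prod_\xi(1-u(\xi)),\qquad K_iu(x)=\mathbb E_i\sum_\xi u(\xi).$$

Put $\Phi=(\Phi_1,\Phi_2)$ and $K=(K_1,K_2)$. Both commute with translations.

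If $0\le u\le1$, mark each child $\xi$ independently with probability $u(\xi)$. Then $\Phi_i(u)$ is the probability that some child is marked. On such functions $\Phi_i$ is therefore monotone, and

$$\Phi(u)\le Ku,\qquad |\Phi(u)-\Phi(u')|\le K|u-u'|,\qquad \Phi(su)\ge s\Phi(u)\quad(0\le s\le1). \tag{2.1}$$

Let $u_p$ be the probability that a particle of given type and position is retained and has infinitely many retained descendants. Each particle has finitely many children in $(0,\infty)$. Hence $u_p$ is the decreasing limit of the iterates of $u\mapsto p\chi\Phi(u)$ started from $\chi$, and

$$u_p=p\chi\Phi(u_p),\qquad \theta(p)=\Theta(u_p),\quad\text{where }\ \Theta(u)=\int_0^\infty e^{-x}\Phi_0(u)(x)\,dx. \tag{2.2}$$

For $u$ vanishing on $(-\infty,0]$, the linearisation of $\Theta$ is

$$\Lambda(u)=\int_0^\infty e^{-x}K_0u(x)\,dx=\mu\int_0^\infty e^{-x}\big(u_1(x)+u_2(x)\big)\,dx.$$

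### 2.2 Moment estimates

Fix $\alpha_0\in(\gamma,\frac12)$. Put $T_0=0$, $Z_s=\#(\Pi\cap(0,s])$ and

$$W_k=\sum_{l>k}e^{-\alpha_0(T_l-T_k)},\qquad W=W_0.$$

**Lemma 2.2.**

*(i) For every $\lambda>0$ there are $\varepsilon,C>0$ such that $\mathbb Ee^{\varepsilon W_k}\le Ce^{\lambda k}$ for all $k\ge0$.*

*(ii) The functions $\mathtt a,\mathtt b$ are analytic on $\alpha_0<\operatorname{Re}z<1-\alpha_0$. On each closed substrip they are $O(|z|^{-\zeta})$ for some $\zeta>0$.*

*Proof.* (i) In (A) and (B), choose $\bar\gamma\in(\gamma,\alpha_0)$ and $b$ with $f(k)\le\bar\gamma(k+b)$. We may decrease $\lambda$ and then choose $\varepsilon$ so that $\bar\gamma(e^{\varepsilon+\lambda}-1)\le\alpha_0\lambda$. Start the birth process at $k$. The drift of

$$\exp\Big(\varepsilon\int_0^se^{-\alpha_0r}\,dZ_r+\lambda e^{-\alpha_0s}(Z_s+b)\Big)$$

is its current value multiplied by

$$f(Z_s)\big(\exp((\varepsilon+\lambda)e^{-\alpha_0s})-1\big)-\alpha_0\lambda e^{-\alpha_0s}(Z_s+b).$$

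This is nonpositive by convexity of the exponential function. Localisation and Fatou's lemma give $\mathbb Ee^{\varepsilon W_k}\le e^{\lambda(k+b)}$.

In (C), Campbell's formula gives $\mathbb E[e^{\varepsilon W_k}\mid T_k]\le\exp(C\varepsilon e^{\gamma T_k})$ for $\varepsilon\le1$. Moreover $e^{\gamma T_k}=1+\gamma\Gamma_k/\beta$, where $\Gamma_k$ is a sum of $k$ independent standard exponentials. The claim follows.

(ii) The sums defining $\mathtt a$ and $\mathtt b$ are dominated by $W$ and $W^2$, which gives analyticity. In (C) we have $\mathtt a(z)=\beta/(z-\gamma)$ and $\mathtt b(z)=\mathtt a(z)\mathtt a(1-z)$, so the decay is clear.

In (A) and (B), each expected summand factorises over the waiting times. It contains a factor $f(j)/(f(j)+z)$ or $f(j)/(f(j)+1-z)$, where $j=0$ for $\mathtt a$, and $j$ is the smaller of the two indices for $\mathtt b$. Its modulus at $z=\alpha+iy$ is therefore at most its value at $\alpha$ times

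$$\min\{1,(f(j)+1)/|y|\}\le C\big((j+1)/|y|\big)^\zeta.$$

Since $j\le We^{\alpha_0T_j}$, the sum of these bounds is at most $C|y|^{-\zeta}\,\mathbb E(1+W)^3$ if $\zeta$ is small. ∎

Let $\Xi\ge0$ be a function of $(\Pi,D)$ that is nondecreasing in $D$. Then $\mathbb E_2[e^{(1-\alpha_0)t}\Xi]=\mu^{-1}\mathbb E[W\Xi]$, and so

$$\mathbb E_i\big[e^{(1-\alpha_0)t}\,\Xi\big]\le C(\mathbb E\,\Xi^2)^{1/2},\qquad i=0,1,2. \tag{2.3}$$

### 2.3 The linearised equation

For a vector $v$ we have $K(ve^{zx})=M(z)ve^{zx}$, where

$$M(z)=\begin{pmatrix}\mathtt a(z)&q\mu\\ \mathtt b(z)/\mu&\mathtt a(1-z)\end{pmatrix}.$$

Near $\frac12$, the number $\rho(z)$ is a simple eigenvalue of $M(z)$. Its eigenvector $v(z)=\big(1,(\rho(z)-\mathtt a(z))/(q\mu)\big)$ is positive for real $z$. Since $\mathtt b(z)=\mathtt b(1-z)$, we have $\rho(z)=\rho(1-z)$. At $z=\frac12$,

$$\rho''=\mathtt a''+\frac{2(\mathtt a')^2+q\,\mathtt b''}{2\sqrt{q\,\mathtt b}}>0.$$

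Consequently

$$\det(I-p_cM(z))=(1-p_c\mathtt a(z))(1-p_c\mathtt a(1-z))-p_c^2q\,\mathtt b(z)$$

has a double zero at $\frac12$. It has no other zero on the line $\operatorname{Re}z=\frac12$. Indeed, $T_1$ has a density, so at the other points of this line

$$|1-p_c\mathtt a(z)|>1-p_c\mathtt a(\tfrac12)=p_c\sqrt{q\,\mathtt b(\tfrac12)}\ge p_c\sqrt{q|\mathtt b(z)|}.$$

By Lemma 2.2(ii) the determinant tends to one as $|\operatorname{Im}z|\to\infty$.

We can therefore fix $\sigma\in(0,\frac18)$ such that, with $\alpha_\pm=\frac12\pm\sigma$:

- $\alpha_0<\frac12-2\sigma$;
- $\frac12$ is the only zero of the determinant with $|\operatorname{Re}z-\frac12|\le2\sigma$;
- the expression under the square root in $\rho$ has positive real part on $|z-\frac12|\le2\sigma$;
- $c_0:=p_c\rho(\alpha_\pm)-1>0$.

For $|\alpha-\frac12|\le2\sigma$, the operator $K$ is bounded on the functions that are $O(e^{\alpha x})$ on $\mathbb R$. We use four Banach spaces, each with its weighted supremum norm on $\mathbb R$:

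$$\mathcal B_\pm=\{u=O(e^{\alpha_\pm x})\},\qquad X=\{u=O(w_{\alpha_+})\},\qquad Y=\{u=O(w_{\alpha_-})\}.$$

By Cauchy's formula, a locally bounded map into such a space is analytic if all its point evaluations are analytic.

Put $\mathcal L=I-p_cK$, $\mathsf E_z(x)=v(z)e^{zx}$ and $\mathsf E_\pm=\mathsf E_{\alpha_\pm}$. Then

$$\mathcal L\mathsf E_\pm=-c_0\mathsf E_\pm. \tag{2.4}$$

The expression $\rho(\frac12+i\omega)$ is an analytic function of $\omega^2$. So (1.2) defines $\omega^2$ as an analytic function of complex $p$ near $p_c$, and

$$\omega^2=\frac{2(p-p_c)}{p_c^2\rho''(\frac12)}\big(1+O(p-p_c)\big). \tag{2.5}$$

The functions

$$\mathsf C_p=\frac{\mathsf E_{1/2+i\omega}+\mathsf E_{1/2-i\omega}}2,\qquad \mathsf S_p=\frac{\mathsf E_{1/2+i\omega}-\mathsf E_{1/2-i\omega}}{2i\omega}$$

are even in $\omega$, hence analytic in $p$. They are real for real $p$, and

$$pK\mathsf C_p=\mathsf C_p,\qquad pK\mathsf S_p=\mathsf S_p,\qquad |\mathsf C_p(x)|+|\mathsf S_p(x)|\le Ce^{x/2+\sigma|x|}. \tag{2.6}$$

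The bound follows from the maximum principle on $|\omega|\le\sigma$. At $p=p_c$ we drop the index, so that $\mathsf C=v(\frac12)e^{x/2}$ and $\mathsf S=(xv(\frac12)+v'(\frac12))e^{x/2}$.

**Lemma 2.3.** *If $y\in\mathcal B_-$ and $\mathcal Ly\in\mathcal B_+$, then $y\in\mathcal B_++\operatorname{span}\{\mathsf C,\mathsf S\}$. The same holds with $\mathcal B_+$ and $\mathcal B_-$ interchanged.*

The proof is in the appendix. To invert positive operators we use the following criterion.

**Lemma 2.4.** *Let $P$ be given by a nonnegative kernel. Let $w,\psi,\Psi$ be finite positive functions with $\psi-P\psi\ge cw$ and $P\Psi\le\Psi$. Suppose that for every $\varepsilon>0$ there is $C_\varepsilon$ with $\psi\le\varepsilon\Psi+C_\varepsilon w$. Then $P^n\psi\to0$ pointwise. For every $g=O(w)$, the equation $y-Py=g$ has exactly one solution $y=O(\psi)$.*

*Proof.* Telescoping gives $\sum_nP^nw\le\psi/c$, so $y=\sum_nP^ng$ is a solution. Also $P^n\psi\le\varepsilon\Psi+C_\varepsilon P^nw$, so $P^n\psi\to0$. This gives uniqueness. ∎

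### 2.4 The nonlinear terms

Above $p_c$ the front will change sign, so we need to control $\Phi$ on functions that are not $[0,1]$-valued.

**Lemma 2.5.** *Let $\mathcal U$ be either*

*(a) a bounded subset of $Y$ consisting of $[0,1]$-valued functions, or*

*(b) a sufficiently small ball in $Y$ around a $[0,1]$-valued $\phi\in Y$ with $\inf_{x\ge0}\phi>0$.*

*Then, uniformly in $u\in\mathcal U$, $x\in\mathbb R$, $i\in\{0,1,2\}$ and $\alpha\in[\alpha_-,\frac12+2\sigma]$,*

$$|\Phi_i(u)(x)|\le C,\qquad |K_iu(x)-\Phi_i(u)(x)|\le Ce^{\alpha x}. \tag{2.7}$$

*In case (b), $N(u)=\Phi(u)-\bar\chi Ku$ defines a bounded analytic map $\mathcal U\to X$, and $\Phi\colon\mathcal U\to Y$ is Lipschitz.*

*Proof.* Consider case (b), and let $\varepsilon$ be the radius. For small $\lambda$ and $\varepsilon$ we have $|1-u|\le e^{-3\lambda}$ on $[0,\infty)$, and $|1-u|\le\exp(\varepsilon w_{\alpha_-})$ everywhere.

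Let $a=x+t$ and $k=Z_a$. The points $T_1,\dots,T_k$ correspond to positions in $[0,\infty)$. For $l>k$ we have $a-T_l\le-(T_l-T_{k+1})$. Hence the product of $|1-u(\xi)|$ over all children, or over all but one, is at most

$$e^{\varepsilon D-3\lambda(k-2)+\varepsilon(1+W_{k+1})}\le\Xi\,e^{-\lambda Z_a}, \tag{2.8}$$

where

$$\Xi=Ce^{\varepsilon D}\sum_{j\ge0}e^{-2\lambda j+\varepsilon W_j}+C(1+D+W)^2e^{\varepsilon(D+W)}.$$

By Lemma 2.2(i), $\mathbb E\,\Xi^4<\infty$ if $\varepsilon$ is small. The first bound in (2.7) now follows from (2.3).

Enumerate the children, and let $z_l$ be the values of $u$ at them. Then $\sum|z_l|\le Ce^{\alpha_-a}(D+W)$, and

$$\sum_lz_l-1+\prod_l(1-z_l)=\sum_{l<l'}z_lz_{l'}\prod_{j<l}(1-z_j).$$

For $a>0$, the left side has modulus at most $C\Xi e^{\alpha_-a}$. For $a\le0$, all partial products are bounded by $e^{\varepsilon(D+W)}$, so the right side has modulus at most $C\Xi e^{2\alpha_-a}$. Since $\alpha_-\le\alpha\le2\alpha_-$, in both cases we have the bound $C\Xi e^{\alpha(x+t)}$. Applying (2.3) proves (2.7). In case (a) the same argument works, with all products bounded by one.

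In case (b), the products are analytic in $u$, and by domination so are their expectations. By (2.7), $N$ is bounded in $X$, hence analytic. After halving the radius, Cauchy's estimate shows that $N$ is Lipschitz. Finally, $\bar\chi K$ is bounded on $Y$. ∎

## 3 Proofs: The barrier and the front

### 3.1 The barrier

Near the barrier the survival probability is small, so we solve the linearised equation on the half-line. Let $X_0=\{\chi u:u\in\mathcal B_-\}$.

**Proposition 3.1.** *There are analytic maps $p\mapsto d_0(p)\in\mathbb C$ and $p\mapsto r_{0,p}\in X_0$ near $p_c$, real for real $p$, such that*

$$h_p=\chi\,(\mathsf S_p+d_0(p)\mathsf C_p)+r_{0,p}\quad\text{satisfies}\quad h_p=p\chi Kh_p.$$

*The function $h=h_{p_c}$ satisfies $\inf_{x>0}h>0$. Moreover, $\theta(p)=0$ for $p\le p_c$.*

*Proof.* Let $P=p_c\chi K$, acting on functions supported in $(0,\infty)$. By (2.4) and (2.6), for $x>0$,

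$$\begin{aligned}(I-P)(\chi\mathsf C)&=p_cK(\bar\chi\mathsf C),\\ (I-P)(\chi\mathsf S)&=p_cK(\bar\chi\mathsf S)=O(e^{(1/2-2\sigma)x}),\\ (I-P)(-\chi\mathsf E_-)&=c_0\mathsf E_-+O(e^{(1/2-2\sigma)x}).\end{aligned}$$

The first right-hand side is positive. It is bounded away from zero on bounded intervals, because $\Pi$ is unbounded. Put

$$\psi=\chi(B\mathsf C-\mathsf E_-),\qquad\Psi=\psi+\chi\mathsf S.$$

For large $B$, on $(0,\infty)$ we have $\psi\asymp e^{x/2}$ and $\Psi\asymp(1+x)e^{x/2}$, and both $(I-P)\psi$ and $(I-P)\Psi$ are at least $ce^{\alpha_-x}$. So Lemma 2.4 applies on $(0,\infty)$ with $w=e^{\alpha_-x}$.

If $p\le p_c$, then $u_p\le Pu_p$ by (2.1) and (2.2). Thus $u_p\le CP^n\psi\to0$, and $\theta(p)=0$.

Given $g\in X_0$, let $y=O(\psi)$ be the unique solution of $y-Py=g$. Then $y\in\mathcal B_+$. Also $\mathcal Ly=g$ on $(0,\infty)$ and $\mathcal Ly=O(e^{x/2})$ on $(-\infty,0]$, so $\mathcal Ly\in\mathcal B_-$. In the decomposition of Lemma 2.3 the coefficient of $\mathsf S$ vanishes, since $y=O(e^{x/2})$. Hence $y=d\chi\mathsf C+r$ with $r\in X_0$.

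This shows that the operator

$$\mathbb C\times X_0\to X_0,\qquad(d,r)\mapsto(I-p\chi K)(d\chi\mathsf C_p+r)=d\,p\chi K(\bar\chi\mathsf C_p)+r-p\chi Kr \tag{3.1}$$

is bijective at $p=p_c$. By (2.6) it is bounded and analytic in $p$, so it has an analytic inverse near $p_c$. Applying this inverse to $-p\chi K(\bar\chi\mathsf S_p)\in X_0$ gives $(d_0(p),r_{0,p})$. These are real for real $p$, by uniqueness.

It remains to prove positivity. There is $R$ such that $h\ge1$ on $[R,\infty)$. The negative part $h^-$ is therefore $O(\psi)$, and $h^-\le Ph^-$. Hence $h^-=0$. Considering only children of type 2 now gives, for $x>0$,

$$h_2(x)\ge p_c\mu\,\mathbb P_2(t\ge R)>0,\qquad h_1(x)\ge p_cq\mu\,h_2(x).\qquad∎$$

### 3.2 The front

From now on assume $p_c\le1$. We first construct the critical front by the classical method of monotone iteration, compare [9].

**Lemma 3.2.** *There is a nondecreasing solution of $\phi=p_c\Phi(\phi)$ on $\mathbb R$ with $0<\phi\le p_c$. It has the form $\phi=\bar\chi(d\,\mathsf C-\mathsf S)+r$ with $d\in\mathbb R$ and $r\in X$.*

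*Proof.* Let $H_\pm=\bar\chi(-\mathsf S\mp\mathsf E_+)\pm B\mathsf C$. For $x\le0$,

$$\mathcal LH_\pm=\pm c_0\mathsf E_++O(e^{(1/2+2\sigma)x}), \tag{3.2}$$

and this expression does not depend on $B$. Choose $R$ large, and then $B$ so large that

- $H_+$ is positive and increasing on $(-\infty,0)$;
- $H_+\ge1$ and $H_-\le0$ on $[-R,\infty)$;
- $H_-\le H_+$ everywhere.

Put $\overline\phi=H_+\wedge1$ and $\underline\phi=H_-\vee0$. Since $\underline\phi\le(|\mathsf S|+\mathsf E_+)\mathbf 1_{x<-R}$, we have $\underline\phi\le\overline\phi$ for large $R$. Moreover, the norm of $\underline\phi$ in $Y$ is bounded independently of $R$ and $B$.

For $x\le-R$, (2.1), (2.7) and (3.2) give

$$p_c\Phi(\overline\phi)\le p_cKH_+\le H_+,\qquad p_c\Phi(\underline\phi)\ge p_cKH_--Ce^{(1/2+2\sigma)x}\ge H_-.$$

For $x\ge-R$ we have $\overline\phi=1$ and $\underline\phi=0$. Thus $p_c\Phi(\overline\phi)\le\overline\phi$ and $p_c\Phi(\underline\phi)\ge\underline\phi$ on $\mathbb R$.

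The iterates $(p_c\Phi)^n(\overline\phi)$ are nondecreasing in $x$, and they decrease in $n$ to some $\phi\ge\underline\phi$. By (2.1) and dominated convergence, $\phi$ is a fixed point. As $x\to-\infty$ we have $\phi=-\mathsf S+O(e^{x/2})$, so $\phi>0$ everywhere by monotonicity.

Finally, $\phi\in\mathcal B_-$, and $\mathcal L\phi=p_c(\Phi(\phi)-K\phi)\in\mathcal B_+$ by (2.7). Lemma 2.3 gives the stated form. ∎

**Proposition 3.3.** *There are analytic maps $p\mapsto d_1(p)\in\mathbb C$ and $p\mapsto r_{1,p}\in X$ near $p_c$, real for real $p$, such that*

$$\phi_p=\bar\chi\,(d_1(p)\mathsf C_p-\mathsf S_p)+r_{1,p}\quad\text{satisfies}\quad\phi_p=p\Phi(\phi_p),$$

*and $\phi_{p_c}=\phi$. In particular, $\phi_p\to\phi$ in $Y$ as $p\to p_c$.*

*Proof.* For $u=\bar\chi(d\,\mathsf C_p-\mathsf S_p)+r$ define $F(p,d,r)=u-p\Phi(u)$. By (2.6),

$$F(p,d,r)=p\bar\chi K\big(\chi(d\,\mathsf C_p-\mathsf S_p)\big)+r-p\bar\chi Kr-pN(u). \tag{3.3}$$

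By Lemma 2.5(b), $F$ is an analytic map into $X$ near the zero supplied by Lemma 3.2. Its derivative in $(d,r)$ at that zero is

$$\mathcal J(d,r)=(I-P)(d\bar\chi\mathsf C+r),\quad\text{where now}\quad(Py)_i=p_c\,\mathbb E_i\sum_\xi y(\xi)\prod_{\xi'\ne\xi}(1-\phi(\xi')).$$

By the analytic implicit function theorem it suffices to show that $\mathcal J\colon\mathbb C\times X\to X$ is bijective. Reality then follows from local uniqueness.

As kernels, $0\le P\le p_cK$. Cauchy's estimate applied to (2.7) gives, for $y\in Y$,

$$|Py|\le C\|y\|_Y,\qquad|(p_cK-P)y|\le C\|y\|_Y\,e^{\alpha x}\quad\text{for }\alpha\in[\alpha_-,\tfrac12+2\sigma]. \tag{3.4}$$

If children are marked with probabilities $\phi$, then $\phi-P\phi$ is $p_c$ times the probability of at least two marks. It is therefore positive and nondecreasing in $x$.

By (2.4) and (3.4), the function $(I-P)(-\bar\chi\mathsf E_+)$ is bounded, and it is at least $\frac12c_0\mathsf E_+$ on some half-line $(-\infty,-R]$. Choose $B$ with $B\mathsf C\ge1$ on $[-R,\infty)$, and put $\psi_1=B\mathsf C\wedge\phi$. Then $P\psi_1\le\psi_1$ everywhere, and on $[-R,\infty)$,

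$$\psi_1-P\psi_1\ge\phi-P\phi\ge c.$$

For large $B'$, the function $\psi=B'\psi_1-\bar\chi\mathsf E_+$ therefore satisfies $\psi\asymp w_{1/2}$ and $\psi-P\psi\ge cw_{\alpha_+}$. Since $\psi/\phi\to0$ at $-\infty$, Lemma 2.4 applies with $\Psi=\phi$ and $w=w_{\alpha_+}$.

Thus for every $g\in X$ there is exactly one $y=O(w_{1/2})$ with $y-Py=g$. In particular, $\mathcal J$ is injective. This $y$ lies in $\mathcal B_-$, and $\mathcal Ly=g-(p_cK-P)y\in\mathcal B_+$ by (3.4). Lemma 2.3 and the bound $y=O(w_{1/2})$ give $y=d\bar\chi\mathsf C+r$ with $r\in X$. So $\mathcal J$ is surjective. ∎

## 4 Proofs: Upper and lower bounds

### 4.1 Matching the two solutions

Let $p>p_c$ be close to $p_c$, and write $d_j=d_j(p)$. We place the front at $L$ and multiply $h_p$ by $A$, where

$$L=\frac{\pi-\arctan(\omega d_0)-\arctan(\omega d_1)}{\omega},\qquad A=e^{-L/2}\sqrt{\frac{1+\omega^2d_1^2}{1+\omega^2d_0^2}}.$$

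These values satisfy $A(1+i\omega d_0)=-e^{-(1/2+i\omega)L}(1-i\omega d_1)$. Multiply this identity by $\omega^{-1}\mathsf E_{1/2+i\omega}(x)$ and take imaginary parts. We find that the two explicit tails agree exactly:

$$g(x):=A(\mathsf S_p+d_0\mathsf C_p)(x)=(d_1\mathsf C_p-\mathsf S_p)(x-L). \tag{4.1}$$

Define

$$G(p)=\Lambda(h_p)\sqrt{\frac{1+\omega^2d_1^2}{1+\omega^2d_0^2}}\ \exp\Big(\frac{\arctan(\omega d_0)+\arctan(\omega d_1)}{2\omega}\Big), \tag{4.2}$$

so that $A\Lambda(h_p)=G(p)e^{-\pi/(2\omega)}$. The expression (4.2) is even in $\omega$. It therefore extends analytically to a neighbourhood of $p_c$, with

$$G(p_c)=\Lambda(h)\,e^{(d_0(p_c)+d_1(p_c))/2}>0.$$

Our approximation to the survival probability is

$$U_p(x)=\begin{cases}Ah_p(x),&x\le L/2,\\ \phi_p(x-L),&x>L/2.\end{cases}$$

**Lemma 4.1.** *As $p\downarrow p_c$, we have $U_p(\cdot+L)\to\phi$ in $Y$, and*

*(i) $U_p(x)\ge c\,w_{1/2}(x-L)$ for all $x>0$;*

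*(ii) $|U_p-p\Phi(U_p)|(x)\le Ce^{-\sigma L/2}\,w_{1/2}(x-L)$ for all $x>0$;*

*(iii) $\Theta(U_p)=G(p)e^{-\pi/(2\omega)}\big(1+O(e^{-\sigma L})\big)$.*

*Proof.* Write $U=U_p$. By Propositions 3.1 and 3.3, (2.6) and (4.1), for all real $x$,

$$|Ah_p-g|\le Ce^{-\sigma L}e^{\alpha_-(x-L)},\qquad|\phi_p(\cdot-L)-g|\le Ce^{\alpha_+(x-L)}. \tag{4.3}$$

The two bounds coincide at $x=L/2$. The first is larger to the left of this point, and the second is larger to the right. Hence, on $\mathbb R$,

$$|U-Ah_p|\le Ce^{\alpha_+(x-L)},\qquad\|U(\cdot+L)-\phi_p\|_Y\le Ce^{-\sigma L}. \tag{4.4}$$

In particular $U(\cdot+L)\to\phi$ in $Y$, so Lemma 2.5(b) applies to $U(\cdot+L)$.

(i) On $(0,L]$ we have $|U-g|\le Ce^{(x-L)/2}$ by (4.3). The components of $g$ are

$$g_j(x)=A\,|1+i\omega d_0|\,|v_j(\tfrac12+i\omega)|\,e^{x/2}\,\frac{\sin(\omega x+O(\omega))}{\omega}.$$

Since $\omega L=\pi+O(\omega)$, the last fraction is at least $\frac2\pi(R-C)$ on $[R,L-R]$. This proves (i) on that interval for a large fixed $R$. On $(0,R]$ use the uniform convergence $h_p\to h$ and $\inf_{x>0}h>0$. On $[L-R,\infty)$ use the uniform convergence $\phi_p\to\phi$ and $\phi(-R)>0$.

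(ii) For $0<x\le L/2$ we have $U=pK(Ah_p)$. By (4.4) and (2.7),

$$U-p\Phi(U)=pK(Ah_p-U)+p(KU-\Phi(U))=O(e^{\alpha_+(x-L)}).$$

For $x>L/2$ we have $U=p\Phi(\phi_p(\cdot-L))$. By (4.4) and the Lipschitz property of $\Phi$,

$$U-p\Phi(U)=O\big(e^{-\sigma L}w_{\alpha_-}(x-L)\big).$$

On its own range, each error is $O(e^{-\sigma L/2}w_{1/2}(x-L))$.

(iii) By (2.7) with $i=0$ and by (4.4), both $|\Theta(U)-\Lambda(U)|$ and $|\Lambda(U)-A\Lambda(h_p)|$ are at most

$$C\int_0^\infty e^{-x}e^{\alpha_+(x-L)}\,dx=O(Ae^{-\sigma L}).\qquad∎$$

### 4.2 The comparison

**Lemma 4.2.** *Let $p\le1$. Let $U$ be real, vanish on $(-\infty,0]$, and satisfy $\inf_{x>0}U>0$.*

*(i) If $p\Phi(U\wedge1)\le(1-\varepsilon)U$ on $(0,\infty)$ for some $\varepsilon>0$, then $u_p\le U\wedge1$.*

*(ii) If $p\Phi(U\wedge1)\ge U$ on $(0,\infty)$, then $u_p\ge U\wedge1$.*

*Proof.* (i) Let $s<\infty$ be the supremum of $u_p/U$ over $x>0$ and both components. If $s\ge1$, then (2.1) and (2.2) give, on $(0,\infty)$,

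$$u_p=p\Phi(u_p)\le sp\,\Phi(u_p/s)\le sp\,\Phi(U\wedge1)\le s(1-\varepsilon)U.$$

This contradicts the definition of $s$.

(ii) By induction, $U\wedge1$ lies below every iterate of $p\chi\Phi$ started from $\chi$. ∎

*Proof of Theorem 1.1.* Proposition 3.1 covers $p\le p_c$, so let $p_c<1$ and $p\downarrow p_c$. We absorb the error in Lemma 4.1(ii) by an exponentially small change of $p$. Put

$$\eta=e^{-\sigma L(p)/4},\qquad p^\pm=p(1\pm\eta),\qquad U^\pm=U_{p^\pm}.$$

Since $\omega^2$ is analytic and of order $L^{-2}$, we have $p^->p_c$ and

$$\frac1{\omega(p^\pm)}=\frac1{\omega(p)}+O(L^3\eta),\qquad L(p^\pm)=L(p)+o(1). \tag{4.5}$$

By Lemma 4.1, $U^\pm\le\sup\phi+o(1)\le p_c+o(1)<1$. Parts (i) and (ii) of that lemma, with $e^{-\sigma L/2}=\eta^2$, therefore give

$$p^\pm\,\Phi(U^\pm\wedge1)=(1+o(\eta))\,U^\pm\quad\text{uniformly on }(0,\infty). \tag{4.6}$$

Divide by $1\pm\eta$ and apply Lemma 4.2. This yields $U^-\wedge1\le u_p\le U^+\wedge1$, and hence

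$$\Theta(U^-\wedge1)\le\theta(p)\le\Theta(U^+\wedge1). \tag{4.7}$$

By Lemma 4.1(iii) and (4.5), both bounds equal $G(p)e^{-\pi/(2\omega(p))}(1+O(L^3\eta))$. This proves (1.3) for any $\kappa<\pi\sigma/4$, and (1.4) follows from (2.5). Finally, $\theta(p)>0$ for all $p>p_c$ by monotonicity. ∎

## 5 Proofs: Varying the attachment rule

Two things are needed for Theorem 1.2. The construction must be stable under changes of $f$. In addition, we now have $p_c=1$, so $U^\pm$ may exceed one. An index $n$ refers to the rule $f_n$.

*Proof of Theorem 1.2.* Fix $\gamma<\bar\gamma<\alpha_0<\frac12$, and choose $k_0$ with $f(k_0+1)-f(k_0)<\bar\gamma$. The same inequality holds for $f_n$ when $n$ is large. By concavity, $f_n(k)\le\bar\gamma(k+b)$ with $b$ independent of $n$. The constants in Lemma 2.2(i), (2.3) and Lemma 2.5 can therefore be chosen uniformly in large $n$.

*Step 1: Convergence of the linear operators.* Each waiting time converges in total variation. We can thus couple $\Pi_n$ and $\Pi$ so that the first point $J_n$ of their symmetric difference tends to infinity in probability.

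For $|\alpha-\frac12|\le2\sigma$, consider the terms in the sums defining $\mathtt a(\alpha)$, $\mathtt b(\alpha)$ and $\mu$ that involve a point of $[J_n,\infty)$. For either process their total is at most $Ce^{-cJ_n}(1+W+W_n)^2$, whose expectation tends to zero. Hence $\mu_n\to\mu$, $M_n\to M$ uniformly on the strip, and $K_n\to K$ in operator norm on $\mathcal B_\pm$.

By the first assertion of Theorem 1.1, $\rho_n(\frac12)>1\ge\rho(\frac12)$. So $p_c=1$ for the rule $f$. Let $\phi$ be its critical front and $\mathcal U$ the ball of Lemma 2.5(b).

*Step 2: Convergence of the nonlinear maps.* Extend the coupling so that $D_n=D$ with probability tending to one. On the event $\{D_n=D,\ J_n>1\}$, compare the products $\prod_\xi(1-u(\xi))$ of the two models, for the same $a$ and the same $t<J_n$.

- If $a>\sqrt{J_n}$, then by (2.8) both products have modulus at most $(\Xi+\Xi_n)\exp(-\lambda Z_{\sqrt{J_n}})$.
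- If $a\le\sqrt{J_n}$, the factors that they do not share satisfy $\sum|u(\xi)|\le Ce^{\sqrt{J_n}-cJ_n}(W+W_n)$.

So the difference of the products tends to zero in probability, uniformly in $a$, $t$ and $u\in\mathcal U$. It is dominated by $\Xi+\Xi_n$, which is bounded in $L^4$. For type 2 we must also sum over $t$ with weights $e^{-t}$. These weights total at most $W+W_n$, and those with $t\ge J_n$ total at most $e^{-J_n/2}(W+W_n)$.

By uniform integrability, $\Phi_n(u)(x)\to\Phi(u)(x)$ uniformly in $x$ and $u\in\mathcal U$. Also $|N_n(u)|+|N(u)|\le Cw_{1/2+2\sigma}$ by (2.7). Together with Step 1, this gives $N_n\to N$ in $X$, uniformly on $\mathcal U$.

*Step 3: The approximate solutions.* By Step 1, the functions $\omega^2$, $\mathsf C_p$ and $\mathsf S_p$ for $f_n$ converge to those for $f$, uniformly for complex $p$ near 1. For the last two this holds in the norm with weight $e^{x/2+\sigma|x|}$. Thus the operators (3.1) converge in norm, and so do their inverses.

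By Step 2, the maps $F_n$ of (3.3) converge uniformly to $F$ on a fixed complex neighbourhood of its zero. By Cauchy's estimate, their derivatives converge on a smaller one. For large $n$ and $p$ near 1, the map

$$(d,r)\mapsto(d,r)-\mathcal J^{-1}F_n(p,d,r)$$

is therefore a uniform contraction of a fixed small ball. Its fixed point converges to $(d_1(p),r_{1,p})$, uniformly in $p$.

So the solutions of Propositions 3.1 and 3.3 exist for $f_n$. As $n\to\infty$ and $p\to1$, their coefficients $d_j$ and remainders $r_{j,p}$ converge to those of $h$ and $\phi$, and $G_n(p)\to G(1)$. The proof of Lemma 4.1 uses only these convergences, (2.6) and Lemma 2.5. It therefore holds with uniform constants.

Define $L$, $\eta$, $p^\pm=1\pm\eta$ and $U^\pm$ as in Section 4, for the rule $f_n$ and $p=1$. Then (4.5) holds as before.

*Step 4: Truncation.* We first check that $\phi<1$ everywhere. Choose $R$ with $\phi(-R)\le\frac12$. For any $x$, with positive probability $D=0$ and all children lie below $-R$. For type 1 it suffices that $T_1>x+R$, and for type 2 that $t=T_1$ and $T_2-T_1>x+R$. On this event $\prod(1-\phi(\xi))>0$, because $\sum\phi(\xi)<\infty$.

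Let $U$ be $U^+$ or $U^-$, with front position $L$, and let $\Delta=\sup(U-1)^+$. We know that $U(\cdot+L)\to\phi$ uniformly, and that $\phi<1$ is nondecreasing. Hence there are $R_n\to\infty$ such that $U\le1$ on $(-\infty,L+R_n]$.

The products defining $\Phi_i(U)$ and $\Phi_i(U\wedge1)$ differ only if some child has $U(\xi)>1$, which forces $a>L+R_n$. In that case the second product vanishes. By (2.8), the first has modulus at most $\Delta\,\Xi_ne^{-\lambda Z_{R_n}}$. With all quantities taken for $f_n$, we obtain for $i=0,1,2$,

$$|\Phi_i(U)-\Phi_i(U\wedge1)|(x)\le\Delta\,\mathbb E_i\big[\Xi_ne^{-\lambda Z_{R_n}};\,x+t\ge L\big]=o(1)\,\Delta\,w_{1/2}(x-L). \tag{5.1}$$

The last step uses $\mathbf 1\{x+t\ge L\}\le e^{t/2}w_{1/2}(x-L)$, then (2.3), the $L^4$ bound on $\Xi_n$, and the fact that $Z_{R_n}\to\infty$ in probability.

Since $\Phi(U\wedge1)\le1$, Lemma 4.1(ii) and (5.1) give $\Delta\le\eta+o(1)\Delta+C\eta^2$. Thus $\Delta=O(\eta)$. Now (5.1) and Lemma 4.1 imply (4.6), and hence (4.7).

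Finally, (5.1) with $i=0$ shows that $\Theta(U\wedge1)=\Theta(U)+o(e^{-L/2})$. Lemma 4.1(iii) and (4.5) complete the proof, with $C(f)=G(1)$. ∎

## 6 Proofs in the linear case

*Proof of Corollary 1.3.* For $f(k)=\gamma k+\beta$, the process $\Pi$ has intensity $\beta e^{\gamma s}$ and second factorial moment density $\beta(\beta+\gamma)e^{\gamma(s+t)}$. Hence

$$\mathtt a(z)=\frac\beta{z-\gamma},\qquad\mathtt b(z)=\frac{\beta(\beta+\gamma)}{(z-\gamma)(1-z-\gamma)}.$$

The equation $\det(I-pM(\frac12+i\omega))=0$ becomes

$$\omega^2=p^2q\beta(\beta+\gamma)-(\tfrac12-\gamma-p\beta)^2.$$

(i) For $p=q=1$ this reads $\omega^2=(1-\gamma)(\beta-\beta_c(\gamma))$. Moreover, $\rho(\frac12)>1$ exactly when $\beta>\beta_c(\gamma)$. Apply Theorem 1.2.

(ii) With $\gamma=m/(2m+\delta)$ and $\beta=\gamma(m+\delta)$, we get the stated value of $p_c$, and

$$(2m+\delta)^2\omega^2=p^2Q^2-\big(\tfrac\delta2-pm(m+\delta)\big)^2=\delta Q\,(p-p_c)\big(1+O(p-p_c)\big).$$

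Apply Theorem 1.1.

(iii) The graph with parameter $\beta$ is the graph with parameter 1, percolated with $p=\beta$. For the latter, $\rho(z)=(z-\gamma)^{-1}+(1-z-\gamma)^{-1}$. So

$$\omega^2=\beta(1-2\gamma)-(\tfrac12-\gamma)^2=4\beta_c(\beta-\beta_c),$$

and Theorem 1.1 applies again. ∎

## Appendix: Proof of Lemma 2.3

We use the standard contour shift from renewal theory. By Lemma 2.2(ii), $M(z)^2=O(|z|^{-\zeta})$ on the strip $|\operatorname{Re}z-\frac12|\le2\sigma$. Choose $n$ so large that

$$H(z)=(p_cM(z))^n(I-p_cM(z))^{-1}$$

is $O(|z|^{-2})$ at infinity in this strip. Its only singularity there is a pole of order at most two at $\frac12$. Put

$$k_\pm(s)=\frac1{2\pi i}\int_{\operatorname{Re}z=\alpha_\pm}H(z)e^{-zs}\,dz.$$

Moving the contour by $\sigma/2$ in either direction gives $|k_\pm(s)|e^{\alpha_\pm s}\le Ce^{-\sigma|s|/2}$. By Fourier inversion, $\int k_\pm(s)e^{zs}ds=H(z)$ on the line $\operatorname{Re}z=\alpha_\pm$.

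Consequently

$$R_\pm g=\sum_{j=0}^{n-1}(p_cK)^jg+\int k_\pm(s)\,g(\cdot+s)\,ds$$

is a bounded operator on $\mathcal B_\pm$. It is a convolution with a matrix of measures whose transform on that line is $(I-p_cM)^{-1}$. By the uniqueness theorem for Fourier transforms of finite measures, $R_\pm$ is the two-sided inverse of $\mathcal L$ on $\mathcal B_\pm$.

By the residue theorem, $k_+(s)-k_-(s)=(M_1+M_2s)e^{-s/2}$ for constant matrices $M_1,M_2$. For $g\in\mathcal B_+\cap\mathcal B_-$ it follows that

$$R_+g-R_-g=(b_1x+b_0)e^{x/2}$$

for some vectors $b_0,b_1$. This function is annihilated by $\mathcal L$. Comparing coefficients of $xe^{x/2}$ shows that $b_1$ is a multiple of $v(\frac12)$. After subtracting the corresponding multiple of $\mathsf S$, the same argument shows that the rest is a multiple of $\mathsf C$.

Under either hypothesis of the lemma, $g=\mathcal Ly$ lies in $\mathcal B_+\cap\mathcal B_-$. If $y\in\mathcal B_\mp$, then $y=R_\mp g\in R_\pm g+\operatorname{span}\{\mathsf C,\mathsf S\}$, as claimed. ∎
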